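\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[N-soliton states from the stability of one wave]
{N-soliton states of FPU lattices from the stability of one solitary wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Mizumachi's theorem that the Fermi--Pasta--Ulam
lattice has exactly one solution converging as $t\to\infty$ to a prescribed
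sum of $N$ small co-propagating solitary waves, and that the convergence is
exponential. The original proof rests on the linear stability of $N$-soliton
like solutions. Ours uses only the results of Friesecke and Pego on a single
wave and the monotonicity of a localized energy.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The purpose of this paper is to give a short proof that the
Fermi--Pasta--Ulam (FPU) lattice
\begin{equation*}
\ddot q(t,n)=V'(q(t,n+1)-q(t,n))-V'(q(t,n)-q(t,n-1)),
\qquad (t,n)\in\R\times\Z,
\end{equation*}
has exactly one solution that approaches a given train of small
co-propagating solitary waves. We work with $u=(r,p)$, where
$r(t,n)=q(t,n+1)-q(t,n)$ and $p=\dot q$. The equation then reads
\begin{equation}
\label{eq:FPU}
\pd_tu=JH'(u),\qquad H(u)=\sum_{n\in\Z}\cE(u(n)),\qquad
\cE(r,p)=\tfrac12p^2+V(r),
\end{equation}
with $(Ju)(n)=(p(n+1)-p(n),\,r(n)-r(n-1))$. It is an ordinary differential
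equation in $l^2=l^2(\Z;\R^2)$, and it conserves $H$.

A solitary wave is a solution $u_c(n-ct-\gamma)$ whose profile
$u_c=(r_c,p_c)$ decays at infinity and satisfies
\begin{equation}
\label{eq:profile}
c\,\pd_xu_c+JH'(u_c)=0.
\end{equation}
Such waves were constructed by Friesecke and Wattis \cite{FW}. For speeds
slightly above the speed of sound, Friesecke and Pego
\cite{FP1,FP2,FP3,FP4} described the profiles and proved stability in
exponentially weighted spaces. Mizumachi \cite{Mi1} extended the stability
result to the energy space.

Apart from integrable cases such as the Toda lattice \cite{To}, there are no
formulas for solutions containing several waves. For generalized KdV
equations, Martel \cite{Ma} proved that asymptotic $N$-soliton states exist
and are unique, using the variational stability theory of Martel, Merle and
Tsai \cite{MMT}. That theory needs a conserved momentum, which the lattice
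lacks. Hoffman and Wayne \cite{HW1,HW2} used the weighted estimates for one
wave to treat two FPU waves moving in opposite directions.

The co-propagating case was settled by Mizumachi \cite{Mi3}, and we know of
no other proof. His argument relies on the exponential stability of the flow
linearized around several waves at once, established in \cite{Mi2} through
the KdV limit and linearized B\"acklund transformations. The remainder is
split into $N$ parts, each with its own weight and orthogonality conditions,
and a sequence of approximate solutions is shown to be Cauchy. We shall prove
the same theorem without using any result of \cite{Mi2} or \cite{Mi3}.

\begin{theorem}[Mizumachi \cite{Mi3}]
\label{thm:1}
Assume that
\begin{equation}
\label{eq:H}
V\in C^\infty(\R;\R),\quad V(0)=V'(0)=0,\quad V''(0)=1,\quad V'''(0)\ne0.
\tag{H}
\end{equation}
Let $0<k_1<\dots<k_N$ and $c_j=1+(k_j\eps)^2/6$. There is an $\eps_0>0$ with
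the following property. Given $\eps\in(0,\eps_0)$ and
$\gamma_1,\dots,\gamma_N\in\R$, put
$$x_j(t)=c_jt+\gamma_j,\qquad \phi_j(t)=u_{c_j}(\cdot-x_j(t)),\qquad
U(t)=\sum_{j=1}^N\phi_j(t).$$
Then exactly one solution $u\in C^1(\R;l^2)$ of \eqref{eq:FPU} satisfies
\begin{equation}
\label{eq:conv}
\lim_{t\to\infty}\|u(t)-U(t)\|_{l^2}=0.
\end{equation}
With $h(t)=\min_{2\le j\le N}(x_j(t)-x_{j-1}(t))$, this solution obeys
\begin{equation}
\label{eq:rate}
\|u(t)-U(t)\|_{l^2}\le\eps^{\frac32}e^{-k_1\eps h(t)}
\quad\text{for all sufficiently large $t$.}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Mi3} the potential is normalized by $V'''(0)=\frac16$, and the rate
is stated as $O(\eps^{3/2}e^{-\beta\eps h(t)})$ as $t\to\infty$ for some
$\beta>0$. So \eqref{eq:rate} is that statement with $\beta=k_1$. The time
from which it holds depends on $\eps$ and on the phases. For $N=1$ the
solution is $U$ itself.
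\end{remark}

Two observations make the proof short. First, the linearized flow around $U$
need not decay. It suffices that it grows more slowly than any exponential,
and this can be checked on time intervals of fixed length, on which distant
waves decouple. Second, \eqref{eq:conv} fixes the speeds and the phases, so
we can always linearize around one fixed wave. To obtain a rate in
\eqref{eq:conv} we go through the waves from the slowest to the fastest. Once
the slower waves are under control, almost no energy is left just behind the
next one, and that wave can be cut out and studied alone.

Several ingredients are borrowed. The strategy of proving exponential
convergence before uniqueness is Martel's \cite{Ma}. Ming, Rousset and
Tzvetkov \cite{MRT} built multi-solitons for water waves on an arbitrarily
slow exponential growth bound, which they derived from localized energy
estimates. Almost monotone localized quantities are used in \cite{MMT} and,
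on the lattice, in \cite{Mi1}, where a freely propagating part is also split
off from the perturbation. Modulation in weighted spaces goes back to Pego
and Weinstein \cite{PW} and to \cite{FP2}. The waves are taken in the order
of their speeds in \cite{MMT,Mi2,Mi3} too. What we add is the reduction of
the co-propagating problem to the estimate for a single wave.

Section \ref{sec:linear} contains the growth bound for the linearized flow.
Existence follows by a contraction argument in Section \ref{sec:existence},
and Section \ref{sec:uniqueness} proves exponential convergence and
uniqueness. The appendix rewrites the estimate of Friesecke and Pego backward
in time.

The only results we quote are the following facts about one wave, due to
Friesecke and Pego \cite{FP1,FP2,FP3,FP4}. They are summarized in
\cite[Section 2]{HW1} and \cite[Section 1]{Mi1}, and \cite{HW3} has a second
proof of (P3). Let $\kappa(c)$ be the positive root of
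$\sinh\kappa=c\kappa$, and let $l^2_a$ be the space with norm
$\|e^{an}u\|_{l^2}$. Under \eqref{eq:H} there is a $c_*>1$ such that the
following hold for $c\in(1,c_*)$.
\begin{itemize}
\item[(P1)] Equation \eqref{eq:profile} has a single-hump solution $u_c$,
unique up to translation, which we center so that $r_c$ is even. It satisfies
$|u_c(x)|\lesssim e^{-\alpha|x|}$ for every $\alpha<2\kappa(c)$. Moreover
$dH(u_c)/dc\ne0$, and both $H(u_c)$ and $\sup|u_c|$ tend to $0$ as
$c\downarrow1$.
\item[(P2)] There is an $a\in(0,2\kappa(c))$ such that
$(c',\gamma)\mapsto u_{c'}(\cdot-\gamma)\in l^2_a\cap l^2_{-a}$ is $C^1$ for
$c'$ near $c$ and $\gamma\in\R$.
\item[(P3)] This $a$ can be chosen together with $b,K>0$ so that the
following is true. Let $J^{-1}$ be the inverse of $J$ on $l^2_{-a}$. If $w$
solves $\pd_tw=JH''(u_c(\cdot-ct))w$ in $l^2_a$ and
$$\la w(s),J^{-1}\pd_xu_c(\cdot-cs)\ra
=\la w(s),J^{-1}\pd_cu_c(\cdot-cs)\ra=0,$$
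then $\|e^{a(\cdot-ct)}w(t)\|_{l^2}\le
Ke^{-b(t-s)}\|e^{a(\cdot-cs)}w(s)\|_{l^2}$ for $t\ge s$.
\end{itemize}
Fix $r_0>0$ such that $V(r)\ge r^2/4$ for $|r|\le r_0$. We decrease $c_*$ so
that $\sup|u_c|\le r_0/2$, and we take $\eps_0$ so small that $c_N<c_*$.
Every solution with \eqref{eq:conv} then satisfies, for large $t$,
\begin{equation}
\label{eq:energy}
H(u(t))=\sum_{j=1}^NH(u_{c_j}),\qquad \|u(t)\|_{l^\infty}<r_0,\qquad
\cE(u(t,n))\ge\tfrac14|u(t,n)|^2\quad(n\in\Z).
\end{equation}

We close with some notation. From now on $\|\cdot\|$ and $\la\cdot,\cdot\ra$
are the norm and the inner product of $l^2$. The maps $H'(u)=(V'(r),p)$ and
$H''(u)=\diag(V''(r),1)$ act site by site. The operator $J$ is skew-adjoint
on $l^2$. If a weight satisfies $\rho(n\pm1)\le C\rho(n)$, then $J$ is
bounded in the norm $\|\rho\,\cdot\|$, with a bound depending only on $C$.
The constants in $\lesssim$ and $O(\cdot)$ may depend on the speeds and the
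phases, but never on time.

\section{Linearization around a sum of solitary waves}
\label{sec:linear}
We begin with one wave. Fix $c\in(1,c_*)$ and $\gamma\in\R$, take $a$ and $b$
from (P2) and (P3), and put $x(t)=ct+\gamma$. For small $\theta\in\R^2$ let
\begin{gather*}
\Phi(t,\theta)=u_{c+\theta_2}(\cdot-x(t)-\theta_1),\qquad \phi(t)=\Phi(t,0),
\qquad \Xi(t)=\pd_\theta\Phi(t,0)\colon\R^2\to l^2,\\
\|w\|_{X(t)}=\|e^{-a(\cdot-x(t))}w\|,
\end{gather*}
and let $S(t,s)$ be the solution operator of $\pd_tw=JH''(\phi(t))w$.
Increasing time by $1/c$ shifts all these objects by one site. Hence bounds
that follow from continuity in $t$ are uniform in $t$. Differentiating the
solution $t\mapsto\Phi(t,(\theta_1+(t-s)\theta_2,\theta_2))$ of
\eqref{eq:FPU} at $\theta=0$ gives
\begin{equation}
\label{eq:neutral}
S(t,s)\Xi(s)\eta=\Xi(t)(\eta_1+(t-s)\eta_2,\eta_2)\qquad(\eta\in\R^2).
\end{equation}
In particular the columns of $\Xi$ belong to
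$C^1(\R;l^2_a\cap l^2_{-a})$. We shall use (P3) in the following form, which
is derived in Appendix \ref{sec:app}.

\begin{lemma}
\label{lem:one}
The map $\Xi(t)$ is injective. Let $\Pi=I-\Xi(\Xi^*\Xi)^{-1}\Xi^*$, where the
adjoint is taken in $l^2$. Then for $t\le s$ and $w\in l^2_{-a}$,
\begin{align}
\label{eq:grow}
\|S(t,s)w\|_{X(t)}&\lesssim(1+s-t)\|w\|_{X(s)},\\
\label{eq:decay}
\|\Pi(t)S(t,s)w\|_{X(t)}&\lesssim e^{-b(s-t)}\|w\|_{X(s)}.
\end{align}
\end{lemma}

We write $a_j$, $b_j$, $X_j$ and $S_j$ for the objects attached to
$\phi=\phi_j$. The first of the two estimates already controls the flow
linearized around all $N$ waves.

\begin{proposition}
\label{prop:linear}
Let $A\in C([T,\infty);B(l^2))$ be a family of multiplication operators such
that $\|A(t)-H''(U(t))\|_{B(l^2)}\to0$ as $t\to\infty$. For every $\lambda>0$
there is a $C$ such that all solutions of $\pd_tw=JA(t)w$ in $l^2$ satisfy
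$$\|w(t)\|\le Ce^{\lambda(s-t)}\|w(s)\|\qquad(T\le t\le s).$$
\end{proposition}

\begin{proof}
Since $JA(t)$ is uniformly bounded, it suffices to find $\tau\ge1$ and $s_0$
such that all solutions satisfy $\|w(s-\tau)\|\le e^{\lambda\tau}\|w(s)\|$
for $s\ge s_0$. Let $\|w(s)\|=1$ and $s-\tau\le t\le t'\le s$. Below, $C$ is
independent of $\tau$, $s$ and $w$. The symbol $o(1)$ refers to $s\to\infty$
with $\tau$ fixed, and it is uniform in $t$, $t'$ and $w$.

The free solution $w_0(t)=e^{(t-s)J}w(s)$ has norm $1$. For each $j$,
Duhamel's formula gives
\begin{equation*}
w(t)=w_0(t)-\int_t^sS_j(t,t')J(H''(\phi_j)-I)w_0\,dt'
-\int_t^sS_j(t,t')J(A-H''(\phi_j))w\,dt'.
\end{equation*}
We estimate both integrals in the norm $\|\rho_j(t)\,\cdot\|$, where
$\rho_j(t)=e^{-a_j|\cdot-x_j(t)|}$. Because
$|H''(\phi_j)-I|\le C\rho_j$, we have
$\|J(H''(\phi_j)-I)w_0\|_{X_j(t')}\le C$. By \eqref{eq:grow}, the first
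integral is at most $C\tau^2$ in $X_j(t)$, and this norm dominates
$\|\rho_j(t)\,\cdot\|$. For the second integral, Gronwall's inequality shows
that $\|w(t')\|\le e^{C\tau}$ and that $S_j(t,t')$ is bounded by $e^{C\tau}$
in the norm $\|\rho_j(t)\,\cdot\|$. As the other waves move away from the
$j$th one,
$$\|\rho_j(t)(A(t')-H''(\phi_j(t')))\|_{B(l^2)}=o(1).$$
So the second integral is $o(1)$, and
$\|\rho_j(t)w(t)\|\le C\tau^2+o(1)$.

Now $|A-I|\le C\sum_j\rho_j+o(1)$ pointwise, whence
$\|(A(t)-I)w(t)\|\le C\tau^2+o(1)$. Duhamel's formula for the unitary group
$e^{tJ}$ yields
$$\|w(s-\tau)\|\le1+C\tau^3+o(1).$$
Choose $\tau$ with $2+C\tau^3\le e^{\lambda\tau}$, and then choose $s_0$
large.
\end{proof}

\section{Existence of $N$-soliton states}
\label{sec:existence}
\begin{proof}[Proof of the existence part of Theorem \ref{thm:1}]
We may assume $N\ge2$. The function $u=U+v$ solves \eqref{eq:FPU} if and only
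if
\begin{equation}
\label{eq:v}
\pd_tv=JH''(U)v+J(F+G(v)),
\end{equation}
where $F=H'(U)-\sum_jH'(\phi_j)$ and $G(v)=H'(U+v)-H'(U)-H''(U)v$. By
Taylor's formula,
$$|F|\lesssim\sum_{i\ne j}|\phi_i||\phi_j|,\qquad
\|G(v)-G(\tilde v)\|\lesssim(\|v\|+\|\tilde v\|)\|v-\tilde v\|
\quad\text{if }\|v\|,\|\tilde v\|\le1.$$
Fix $\alpha\in(0,2\kappa(c_1))$. Since $\kappa$ is increasing, (P1) shows
that $e^{\alpha|\cdot-x_j(t)|}\phi_j(t)$ is bounded in $l^2$ for every $j$.
Therefore $\|F(t)\|\lesssim e^{-\alpha h(t)}$ for large $t$. For such $t$ the
function $h$ is affine, so $\alpha h(t)=\mu t+\mathrm{const}$ with $\mu>0$.

Let $S_U(t,s)$ be the solution operator of $\pd_tw=JH''(U)w$. By Proposition
\ref{prop:linear}, $\|S_U(t,s)\|_{B(l^2)}\lesssim e^{\mu(s-t)/2}$ for
$0\le t\le s$. Consider the map
$$(\mathcal Tv)(t)=-\int_t^\infty S_U(t,s)J\bigl(F(s)+G(v(s))\bigr)\,ds$$
on continuous functions $v\colon[T,\infty)\to l^2$, with the norm
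$\sup_{t\ge T}e^{\mu t}\|v(t)\|$. The norm of $\mathcal T0$ is at most a
constant $C_0$ independent of $T$. On the ball of radius $2C_0$, the
Lipschitz constant of $\mathcal T$ is $O(e^{-\mu T})$. For large $T$,
therefore, $\mathcal T$ is a contraction of this ball. Its fixed point solves
\eqref{eq:v}, and
$$\|u(t)-U(t)\|=O(e^{-\alpha h(t)}).$$
Since $\kappa(c_1)=k_1\eps(1+O(\eps^2))$, we may take
$\alpha=\frac32k_1\eps$ if $\eps_0$ is small. Then \eqref{eq:rate} follows
because $h(t)\to\infty$.

It remains to extend $u$ to all times. By (P1) we may assume that
$4\sum_jH(u_{c_j})<r_0^2$. As long as $\|u(t)\|_{l^\infty}\le r_0$, we have
$\|u(t)\|_{l^\infty}^2\le\|u(t)\|^2\le4H(u)<r_0^2$. This holds for large $t$
by \eqref{eq:energy}, and it persists by continuity. Hence $u$ is global.
\end{proof}

\section{Uniqueness}
\label{sec:uniqueness}
Proposition \ref{prop:linear} will give uniqueness as soon as we know that
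the convergence in \eqref{eq:conv} has some exponential rate.

\begin{proposition}
\label{prop:exp}
If a solution $u$ of \eqref{eq:FPU} satisfies \eqref{eq:conv}, then
$\|u(t)-U(t)\|=O(e^{-\lambda t})$ for some $\lambda>0$.
\end{proposition}

We need two lemmas. The first bounds the energy to the left of a supersonic
line by the energy of the waves on that side. Put $c_0=1$.

\begin{lemma}
\label{lem:energy}
Let $u=(r,p)$ be as in Proposition \ref{prop:exp}. Let $1\le j\le N$,
$c_{j-1}<\sigma<c_j$ and $0<\alpha<2\kappa(\sigma)$. Put
$\delta=\min_{1\le i\le N}|c_i-\sigma|$,
$\psi(t,x)=\frac12\{1-\tanh\alpha(x-\sigma t)\}$ and
$$I(t)=\sum_{n\in\Z}\left\{\tfrac12\psi(t,n)p(t,n)^2
+\psi(t,n+\tfrac12)V(r(t,n))\right\}.$$
Then $I(t)\le\sum_{i<j}H(u_{c_i})+O(e^{-2\alpha\delta t})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We suppress $t$ and write $\omega(x)=\sech\alpha(x-\sigma t)$. Then
$$\pd_t\psi=\tfrac12\alpha\sigma\omega^2,\qquad
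\psi(x)-\psi(x+\tfrac12)
=\tfrac12\sinh\tfrac\alpha2\;\omega(x)\omega(x+\tfrac12).$$
Using \eqref{eq:FPU}, summation by parts and
$2\xi\zeta\ge-\xi^2-\zeta^2$, we find
\begin{align*}
2\dot I&=\alpha\sigma\sum_n\left\{\tfrac12\omega(n)^2p(n)^2
+\omega(n+\tfrac12)^2V(r(n))\right\}\\
&\quad+\sinh\tfrac\alpha2\sum_n\omega(n+\tfrac12)V'(r(n))
\left\{\omega(n)p(n)+\omega(n+1)p(n+1)\right\}\\
&\ge\nu\sum_n\omega(n)^2p(n)^2+\sum_n\omega(n+\tfrac12)^2W(r(n)),
\end{align*}
where $\nu=\frac12\alpha\sigma-\sinh\frac\alpha2$ and
$$W(r)=\alpha\sigma V(r)-\sinh\tfrac\alpha2\;V'(r)^2=\nu r^2+O(r^3).$$
The condition $\alpha<2\kappa(\sigma)$ means that $\nu>0$. By
\eqref{eq:conv} there is then an $L$ such that, for large $t$, we have
$W(r(t,n))\ge0$ unless $|n-x_i(t)|\le L$ for some $i$. The number of these
exceptional sites is bounded. At each of them $W$ is bounded and
$\omega^2\lesssim e^{-2\alpha\delta t}$. Hence
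$\dot I\ge-Ce^{-2\alpha\delta t}$. Also $I(t)\to\sum_{i<j}H(u_{c_i})$ by
\eqref{eq:conv}, and integration over $[t,\infty)$ finishes the proof.
\end{proof}

The second lemma concerns an approximate solution that converges to a single
wave. We use the notation of Lemma \ref{lem:one}.

\begin{lemma}
\label{lem:forced}
Let $y\in C^1([T,\infty);l^2\cap l^2_{-a})$, $f=\pd_ty-JH'(y)$ and $\mu>0$.
Suppose that, as $t\to\infty$,
$$\|y(t)-\phi(t)\|\to0,\qquad \|y(t)\|_{X(t)}=O(e^{bt/2}),\qquad
\|f(t)\|_{X(t)}=O(e^{-\mu t}).$$
Then $\|y(t)-\phi(t)\|_{X(t)}=O(e^{-\mu t})$.
\end{lemma}

\begin{proof}
The matrix $\Xi^*\Xi$ is invertible and periodic in $t$. By the implicit
function theorem there is a $C^1$ function $\theta(t)$, defined for large $t$
and tending to $0$, such that
$$z(t):=y(t)-\Phi(t,\theta(t))\quad\text{satisfies}\quad\Xi(t)^*z(t)=0.$$
Thus $\Pi z=z$, $\|z\|\to0$ and $\|z\|_{X(t)}=O(e^{bt/2})$. Put
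$m=(\dot\theta_1-\theta_2,\dot\theta_2)$. By \eqref{eq:profile} we have
$\frac{d}{dt}\Phi(t,\theta(t))=JH'(\Phi)+(\pd_\theta\Phi)m$, and so
\begin{gather}
\label{eq:z}
\pd_tz=JH''(\phi)z-\Xi m+g,\\
\notag
g=f+J\{H'(\Phi+z)-H'(\Phi)-H''(\phi)z\}-(\pd_\theta\Phi-\Xi)m.
\end{gather}
The expression in braces is $O((|\Phi-\phi|+|z|)|z|)$ pointwise. Together
with (P2), this gives
$$\|g\|_{X(t)}\le\|f\|_{X(t)}+o(1)\left(\|z\|_{X(t)}+|m|\right).$$
Differentiating $\Xi^*z=0$, we get
$\Xi^*\Xi m=\dot\Xi^*z+\Xi^*(JH''(\phi)z+g)$, hence
$|m|\lesssim\|z\|_{X(t)}+\|g\|_{X(t)}$. For large $t$ the last two
inequalities combine to
\begin{equation}
\label{eq:mg}
|m|\lesssim\|z\|_{X(t)}+e^{-\mu t},\qquad
\|g\|_{X(t)}\le o(1)\|z\|_{X(t)}+O(e^{-\mu t}).
\end{equation}

Write Duhamel's formula for \eqref{eq:z} on $[t,s]$ and apply $\Pi(t)$. The
term $\Xi m$ drops out by \eqref{eq:neutral}, which leaves
$$z(t)=\Pi(t)S(t,s)z(s)-\int_t^s\Pi(t)S(t,t')g(t')\,dt'.$$
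By \eqref{eq:decay}, the first term tends to $0$ in $X(t)$ as $s\to\infty$.
The quantity $M(t)=\sup_{t'\ge t}e^{-b(t'-t)/2}\|z(t')\|_{X(t')}$ is finite.
From \eqref{eq:decay} and \eqref{eq:mg} we obtain, for large $t$,
$$\|z(t)\|_{X(t)}\le C\int_t^\infty e^{-b(t'-t)}\|g(t')\|_{X(t')}\,dt'
\le\tfrac12M(t)+C'e^{-\mu t}.$$
Apply this at each time $t'\ge t$ and use $e^{-b(t'-t)/2}M(t')\le M(t)$. The
result is $M(t)\le\frac12M(t)+C'e^{-\mu t}$. Thus $\|z\|_{X(t)}$ and $|m|$
are $O(e^{-\mu t})$. Since $\theta(t)\to0$, integrating $\dot\theta_2=m_2$
and then $\dot\theta_1=m_1+\theta_2$ from infinity gives
$\theta=O(e^{-\mu t})$. Finally,
$\|y-\phi\|_{X(t)}\lesssim\|z\|_{X(t)}+|\theta|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Throughout the proof $t$ is large. Let
$\delta_*=\frac13\min_{1\le i\le N}(c_i-c_{i-1})$. We show by induction on
$j$ that there are $\delta_j\in(0,\delta_*)$ and $\lambda_j>0$ such that
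\begin{equation}
\label{eq:window}
\|u(t)-\phi_j(t)\|_{l^2(\Lambda_j(t))}=O(e^{-\lambda_jt}),\qquad
\Lambda_j(t):=\{n\in\Z:|n-c_jt|\le\delta_jt\}.
\end{equation}
The windows $\Lambda_j(t)$ are disjoint, and $\phi_j$ is exponentially small
in $l^2$ outside $\Lambda_j(t)$. So, after $\lambda_j$ is decreased,
\eqref{eq:window} implies
\begin{equation}
\label{eq:winenergy}
\sum_{n\in\Lambda_j(t)}\cE(u(t,n))=H(u_{c_j})+O(e^{-\lambda_jt}).
\end{equation}
Assume \eqref{eq:window} for all indices less than $j$. For $j=1$ this
assumes nothing. Write $a=a_j$ and $b=b_j$.

\smallskip
\emph{Step 1. The solution is small behind the $j$th wave.}
Fix $\alpha\in(a,2\kappa(c_j))$. Choose $\delta\in(0,\delta_*)$ so small that
$$\alpha<2\kappa(c_j-\delta),\qquad a\delta\le b/2,\qquad
2\alpha\delta\le\lambda_i\quad(i<j),$$
and apply Lemma \ref{lem:energy} with $\sigma=c_j-\delta$. On $\Lambda_i(t)$
with $i<j$ we have $\sigma t-n\ge\delta_*t$, so the weights in $I(t)$ equal
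$1+O(e^{-2\alpha\delta t})$ there. By \eqref{eq:winenergy}, these windows
contribute $\sum_{i<j}H(u_{c_i})+O(e^{-2\alpha\delta t})$ to $I(t)$. By the
lemma, all other sites together contribute at most
$O(e^{-2\alpha\delta t})$. Each of their contributions is nonnegative, and it
is $\gtrsim|u(t,n)|^2$ if $|n-\sigma t|\le3$, by \eqref{eq:energy} and the
choice of $r_0$. Hence
\begin{equation}
\label{eq:behind}
|u(t,n)|\lesssim e^{-\alpha\delta t}\qquad\text{if }|n-(c_j-\delta)t|\le3.
\end{equation}

\smallskip
\emph{Step 2. Cutting out the $j$th wave.}
Take a smooth $\chi_0\colon\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and
$0$ on $[1,\infty)$. Put
$$\chi(t,n)=\chi_0(|n-c_jt|-\delta t),\qquad y=\chi u.$$
Then $\|y-\phi_j\|\to0$ by \eqref{eq:conv}, and
$\|y\|_{X_j(t)}\lesssim e^{a\delta t}\le e^{bt/2}$. The error
$$f=\pd_ty-JH'(y)=(\pd_t\chi)u+\chi JH'(u)-JH'(\chi u)$$
vanishes unless $n$ is within distance $2$ of one of the points
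$(c_j\pm\delta)t$, and
$|f(t,n)|\lesssim\max_{|n'-n|\le1}|u(t,n')|$. Near the right point, $u$ is
bounded and the weight of $X_j(t)$ is $O(e^{-a\delta t})$. Near the left
point the weight is $O(e^{a\delta t})$ and \eqref{eq:behind} applies.
Therefore
$$\|f\|_{X_j(t)}\lesssim e^{-\mu t},\qquad
\mu=\delta\min\{a,\alpha-a\}>0.$$
Lemma \ref{lem:forced} gives $\|y-\phi_j\|_{X_j(t)}=O(e^{-\mu t})$. Let
$\delta_j=\mu/(2a)$, which is less than $\delta$. On $\Lambda_j(t)$ we have
$y=u$, and the weight of $X_j(t)$ is $\gtrsim e^{-\mu t/2}$. This proves
\eqref{eq:window} with $\lambda_j=\mu/2$ and completes the induction.

\smallskip
\emph{Step 3. Outside the windows.}
Sum \eqref{eq:winenergy} over $j$ and compare with \eqref{eq:energy}. The
energy of $u$ outside $\bigcup_j\Lambda_j(t)$ is exponentially small, and
hence so is its $l^2$ norm there. The same is true of the $l^2$ norm of $U$
outside the windows, and of $U-\phi_j$ on $\Lambda_j(t)$. Together with
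\eqref{eq:window}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm:1}]
Let $u$ and $\bar u$ be solutions of \eqref{eq:FPU} that satisfy
\eqref{eq:conv}. Their difference $w=u-\bar u$ solves $\pd_tw=JA(t)w$, where
$A=\int_0^1H''(\bar u+\xi w)\,d\xi$, and
$\|A(t)-H''(U(t))\|_{B(l^2)}\to0$. By Proposition \ref{prop:exp},
$\|w(s)\|=O(e^{-\lambda s})$ for some $\lambda>0$. Proposition
\ref{prop:linear} with the exponent $\lambda/2$ now gives, for each fixed
$t$,
$$\|w(t)\|\lesssim e^{\lambda(s-t)/2}e^{-\lambda s}\to0
\qquad(s\to\infty).$$
Thus $u=\bar u$.
\end{proof}

\appendix
\section{The estimate for one wave backward in time}
\label{sec:app}
\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $\xi_1=\pd_xu_c(\cdot-x(s))$ and $\xi_2=\pd_cu_c(\cdot-x(s))$, so that
$\Xi(s)\eta=-\eta_1\xi_1+\eta_2\xi_2$. By \eqref{eq:profile},
$\xi_1=-c^{-1}JH'(\phi(s))$. Since $J$ is skew,
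$$\la\xi_1,J^{-1}\xi_1\ra=0,\qquad
\la\xi_1,J^{-1}\xi_2\ra=-\la\xi_2,J^{-1}\xi_1\ra
=\frac1c\frac{dH(u_c)}{dc}\ne0.$$
The matrix $(\la\xi_i,J^{-1}\xi_k\ra)$ is therefore invertible, and $\Xi(s)$
is injective. It also follows that every $w\in l^2_a$ splits as
$w=\Xi(s)\eta+w_1$ with $\la w_1,J^{-1}\xi_k\ra=0$ for $k=1,2$. By
periodicity and (P3), in which a phase $\gamma$ amounts to a shift of time,
\begin{equation}
\label{eq:forward}
|\eta|+e^{b(t-s)}\|e^{a(\cdot-x(t))}S(t,s)w_1\|
\lesssim\|e^{a(\cdot-x(s))}w\|\qquad(t\ge s).
\end{equation}

To reverse time, let $(Ru)(n)=(r(-n),p(1-n))$. Then $R^2=I$, $RJ=-JR$ and
$RH''(u)=H''(Ru)R$. By \eqref{eq:profile},
$p_c(x)=-c^{-1}\int_{x-1}^xV'(r_c(x'))\,dx'$. Since $r_c$ is even, this gives
$p_c(1-x)=p_c(x)$, and so $R[u_c(\cdot-x_0)]=u_c(\cdot+x_0)$ for all $c$ and
$x_0$. Thus $w(t)\mapsto Rw(-t)$ carries solutions of the equation linearized
around $u_c(\cdot-ct-\gamma)$ to solutions of the equation linearized around
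$u_c(\cdot-ct+\gamma)$. It maps the range of $\Xi(t)$ onto the corresponding
range at time $-t$, and $\|e^{a(\cdot+x(t))}Rw\|$ is comparable to
$\|w\|_{X(t)}$.

Given $w\in l^2_{-a}$, apply \eqref{eq:forward} to $Rw$ and the reflected
wave, starting at time $-s$. Reflecting back, we obtain a splitting
$w=\Xi(s)\eta+w_1$ with
$$|\eta|+e^{b(s-t)}\|S(t,s)w_1\|_{X(t)}\lesssim\|w\|_{X(s)}\qquad(t\le s).$$
Now \eqref{eq:grow} follows from \eqref{eq:neutral}. So does
\eqref{eq:decay}, because $\Pi(t)\Xi(t)=0$ and, by (P2), $\Pi(t)$ is bounded
on $X(t)$ uniformly in $t$.
\end{proof}

\end{document}
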